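\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZt}{\mathbb{Q}/\mathbb{Z}(2)}
\newcommand{\Fx}{F^{\ast}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\qform}[1]{\langle #1\rangle}
\newcommand{\pform}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\io}[1]{{}^{\iota}\!#1}
\newcommand{\oE}{{}^1\!E_6}
\newcommand{\dE}{{}^2\!E_6}
\newcommand{\dA}{{}^2\!A_2}
\newcommand{\la}{\lambda}
\newcommand{\ach}{\check{\alpha}}
\newcommand{\lch}{\check{\lambda}}
\newcommand{\mch}{\check{\mu}}
\newcommand{\nch}{\check{\nu}}
\newcommand{\gch}{\check{\gamma}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
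\newtheorem{slotlem}[equation]{Common Slot Lemma}

\newenvironment{para}[1]%
{\par\medskip\noindent\refstepcounter{equation}\textbf{\theequation. #1.}\ \ignorespaces}%
{\par\medskip}

\begin{document}

\title[The Rost kernel for $E_6$ and $E_7$]%
{A short proof that the Rost invariant has trivial kernel for quasi-split $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Chernousov proved that the Rost invariant of a quasi-split simply connected group of type $E_6$ or $E_7$ has trivial kernel. We give a short proof. In the difficult case, that of outer type $E_6$, a class in the kernel comes from three hermitian forms of rank $3$. The vanishing of the invariant forces these forms to represent a common value, and then the class comes from $SL_2\times SL_2\times SL_2$.
\end{abstract}

\maketitle

\tableofcontents

Rost attached to each absolutely almost simple, simply connected group $G$ over a field $F$ a map of pointed sets
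\[
R_G\colon H^1(F,G)\longrightarrow H^3(F,\QZt),
\]
compatible with extension of scalars; see \cite[\S 31]{KMRT} or \cite{GMS}. This note gives a new proof of the following result of Garibaldi \cite{Gar01} and Chernousov \cite{Ch}.

\begin{mainthm}\label{MT}
Let $F$ be a field of any characteristic, and let $G$ be a simply connected quasi-split $F$-group of type $E_6$ or $E_7$. If $\xi\in H^1(F,G)$ has $R_G(\xi)=0$, then $\xi$ is trivial.
\end{mainthm}

\begin{para}{The idea}
The difficulty lies in type $\dE$, for classes that become trivial over the quadratic extension $K=F(\sqrt d)$ splitting $G$. Such a class is represented by an element of a maximal torus, and this element matters only modulo squares. The subsystem $3A_2$ spans a sublattice of odd index in the root lattice of $E_6$. So the class comes from $SU_3\times SU_3\times SU_3$, and its Rost invariant is a sum of three symbols $(d)\cup(a_i)\cup(b_i)$. If the sum is zero, we can arrange that $a_1=a_2=a_3$ and $b_3=b_1b_2$. The three remaining parameters are carried by three orthogonal roots, so the class comes from $SL_2\times SL_2\times SL_2$ and is trivial.
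\end{para}

\begin{para}{Earlier proofs}
For type $\dE$, the proof in \cite[\S\S 4--7]{Gar01} computes in the Albert algebra with subgroups of types $D_4$ and $D_5$. It uses triality, hermitian forms over quaternion algebras, Merkurjev's norm principle, and the Merkurjev--Suslin--Rost theorem that the Arason invariant has kernel $I^4F$. The proof in \cite{Ch} adapts Harder's proof of the Hasse principle and passes through formulas for the Rost invariant of cocycles in tori split by a quadratic extension.

Our treatment of $\dE$ needs one relation among the roots and one lemma on $3$-fold Pfister forms. The only Rost invariant that we evaluate is that of $SU_3$. We never twist by the class under study, and we use no subgroup of type $D$ in this case. The description of the kernel of the Arason invariant is not needed.
\end{para}

\begin{para}{What is borrowed}
The reductions from $E_7$ to $E_6$ and from $\oE$ to $F_4$ are those of \cite[\S 3]{Gar01}, where the open orbit argument is credited to Rost. We reprove them, recognizing the stabilizers by their $F$-rank; that device is also used in \cite{Gar10}. Passing to a torus split by $K$ belongs to Harder's method (see \cite[Ch.~6]{PR}). It is the starting point of Chernousov's approach, and Gille points it out in \cite[\S 4]{Gar01}. Lemma \ref{slot} is a hermitian version of the linkage theorem of Elman and Lam \cite{EL}; a similar function field argument appears in \cite[\S 2]{GP}. The reduction to characteristic zero is Gille's \cite{Gille}; compare \cite[\S 9]{GPS}.

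What I believe to be new is the passage through $SU_3^{\,3}$ to $SL_2^{\,3}$. The full text of \cite{Ch} was not at hand while I wrote, and my account of its method rests partly on memory.
\end{para}

Section \ref{A2sec} treats hermitian forms, and Section \ref{stabsec} gives the two reductions. The new argument occupies Sections \ref{subsec} and \ref{diagsec}, which do not depend on Section \ref{stabsec}. The cases are put together in Section \ref{finalsec}.

\subsection*{Notation and quoted results}
Until \ref{charp}, all fields have characteristic zero. ``Simple'' means absolutely almost simple. The symbols $F_4$, $E_6$, $E_7$ also denote the split simply connected groups of these types. We put $\pform{a_1,\dots,a_n}=\bigotimes_i\qform{1,-a_i}$, and we write $(a,b,c)$ for $(a)\cup(b)\cup(c)$ in $H^3(F,\Z/2)\subset H^3(F,\QZt)$.

Throughout, $K=F(\sqrt d)$ is a quadratic field extension with nontrivial automorphism $\iota\colon x\mapsto\bar x$. For an $F$-group $G$, we identify a cocycle of $\mathrm{Gal}(K/F)$ with its value at $\iota$. So a cocycle is an element $z\in G(K)$ with $z\cdot\io{z}=1$, and it is cohomologous to $g^{-1}z\,\io{g}$ for $g\in G(K)$. These cocycles represent exactly the classes in $H^1(F,G)$ that become trivial over $K$.

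We use three general results. Further classical facts are stated where they are needed, in \ref{forms}, \ref{reps} and \ref{charp}.
\begin{enumerate}
\item[(A)] \emph{Naturality} \cite[\S 31.B]{KMRT}, \cite[Part II, \S\S 7, 9]{GMS}. If $f\colon H_1\times\dots\times H_r\to G$ is a homomorphism, with $G$ and the $H_i$ simple and simply connected, then
\[
R_G\bigl(f_*(\xi_1,\dots,\xi_r)\bigr)=\textstyle\sum_i n_i\,R_{H_i}(\xi_i).
\]
The integer $n_i\ge0$ is the \emph{Rost multiplier} of $H_i\to G$. Multipliers are unchanged by scalar extension and conjugation, and they multiply under composition. A homomorphism that takes a short coroot to a short coroot has multiplier $1$. (In a simply laced system all coroots count as short.)
\item[(B)] The Rost invariant of the split group $F_4$ has trivial kernel. This follows from \cite[40.5, 40.8]{KMRT}; see the lemma in \cite{Gar10}. It is also the starting point of \cite{Gar01}.
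\item[(C)] A group of type $F_4$ and $F$-rank at least $2$ is split. A group of type $E_6$ and $F$-rank at least $3$ is quasi-split \cite[Table II]{Tits}.
\end{enumerate}

\section{Groups of type $\dA$}\label{A2sec}

Let $D=\diag(-1,1,-1)$. We write $SU_3$ for the special unitary group of the hermitian matrix $D$. Its group of $K$-points is $SL_3(K)$, with the action
\[
\io{g}=D\,(\bar g^{\top})^{-1}D .
\]
A cocycle $z$ corresponds to the hermitian form with matrix $zD$. For $a,b\in\Fx$, let $[a,b]\in H^1(F,SU_3)$ be the class of the cocycle $\diag(a,a^{-1}b,b^{-1})$. Its hermitian form $h_{a,b}$ is isometric to $\qform{-a,-b,ab}$. The trace form $q_{a,b}\colon v\mapsto h_{a,b}(v,v)$ is a $6$-dimensional quadratic form over $F$, and
\begin{equation}\label{trace}
\pform{d}\perp q_{a,b}\cong\pform{d,a,b}.
\end{equation}

\begin{para}{Facts about forms}\label{forms}
\begin{enumerate}
\item Hermitian forms over $K/F$ with isometric trace forms are isometric \cite[10.1.1]{Sch}.
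\item The Rost invariant of $[a,b]$ is the Arason invariant of $q_{a,b}-q_{1,1}$ \cite[31.44]{KMRT}.
\item The Arason invariant of $\pform{a,b,c}$ is $(a,b,c)$, and it determines this Pfister form up to isometry \cite[\S 8.1]{Serre}.
\item If $\pi$ is an anisotropic Pfister form, then every anisotropic form that becomes hyperbolic over the function field $F(\pi)$ is a multiple of $\pi$ \cite[X.4.11]{Lam}.
\end{enumerate}
\end{para}

\begin{lem}\label{SU3}
The Rost invariant of $[a,b]$ is $(d,a,b)$. If $(d,a,b)=(d,a',b')$, then $[a,b]=[a',b']$.
\end{lem}

\begin{proof}
By \eqref{trace}, $q_{a,b}-q_{1,1}$ is Witt equivalent to $\pform{d,a,b}$. This gives the first claim.

Suppose that the symbols agree, and let $z,z'$ be the two diagonal cocycles. By \ref{forms}(3), Witt cancellation in \eqref{trace}, and \ref{forms}(1), there is $g\in GL_3(K)$ with $g^{-1}(zD)(\bar g^{\top})^{-1}=z'D$. Both $zD$ and $z'D$ have determinant $1$, so $\det g$ has norm $1$. Since $z'D$ is diagonal, the equation still holds after we multiply $g$ on the right by $\diag((\det g)^{-1},1,1)$. Then $g\in SL_3(K)$ and $g^{-1}z\,\io{g}=z'$.
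\end{proof}

\begin{slotlem}\label{slot}
Suppose that $\sum_{i=1}^3(d,a_i,b_i)=0$. Then there are $a,c_1,c_2\in\Fx$ such that
\[
[a_1,b_1]=[a,c_1],\qquad [a_2,b_2]=[a,c_2],\qquad [a_3,b_3]=[a,c_1c_2].
\]
\end{slotlem}

\begin{proof}
Put $\pi_i=\pform{d,a_i,b_i}$ and $q_i=q_{a_i,b_i}$. The $12$-dimensional form $q=q_1\perp-q_2$ is Witt equivalent to $\pi_1-\pi_2$. By \ref{forms}(3), it is hyperbolic over every extension of $F$ over which $\pi_3$ is hyperbolic. If $\pi_3$ is isotropic, then $q$ is therefore hyperbolic. If $\pi_3$ is anisotropic, then $q$ is hyperbolic over $F(\pi_3)$, and so $q$ is isotropic by \ref{forms}(4), because $8$ does not divide $12$.

In both cases $q$ is isotropic, so $q_1$ and $q_2$ represent a common nonzero value $-a$. For $i=1,2$, the hermitian form $h_{a_i,b_i}$ then has a diagonalization $\qform{-a,-c_i,x_i}$. Its determinant is a norm from $K$, so we may take $x_i=ac_i$. Thus $\pi_i\cong\pform{d,a,c_i}$ for $i=1,2$, and
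\[
(d,a_3,b_3)=(d,a,c_1)+(d,a,c_2)=(d,a,c_1c_2).
\]
Now apply Lemma \ref{SU3}.
\end{proof}

\section{$F_4\subset E_6\subset E_7$}\label{stabsec}

\begin{lem}\label{orbit}
Let an $F$-group $G$ act linearly on $V$, preserving a homogeneous polynomial $f$ of positive degree. Suppose that $G(\Fb)$ is transitive on $\{f=1\}$, and that for each $c\in\Fx$ we are given $v_c\in V$ with $f(v_c)=c$. Then each class in $H^1(F,G)$ comes from the stabilizer of some $v_c$.
\end{lem}

\begin{proof}
Let $(z_\sigma)$ be a cocycle of $\mathrm{Gal}(\Fb/F)$. By Hilbert's Theorem 90, the vectors $w\in V\otimes\Fb$ with $z_\sigma\,\sigma(w)=w$ for all $\sigma$ make up an $F$-form of $V\otimes\Fb$. On this $F$-form, $f$ takes values in $F$ and is not identically zero. Choose such a $w$ with $c=f(w)\ne0$. By homogeneity $G(\Fb)$ is transitive on $\{f=c\}$, so $w=gv_c$ for some $g\in G(\Fb)$. The cocycle $g^{-1}z_\sigma\,\sigma(g)$ fixes $v_c$.
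\end{proof}

\begin{para}{The representations of dimension 27 and 56}\label{reps}
Let $J$ be the split Albert algebra of hermitian $3\times3$ matrices over the split octonions, with norm $N$, adjoint $\#$ and trace form $\Tr$. The isometry group of $N$ is $E_6$. Over $\Fb$ it is transitive on $\{N=1\}$, and the stabilizer of $1_J$ is $\Aut(J)=F_4$ \cite[Thm.~7]{Jac61}, \cite[Thm.~4]{Jac59}. The subgroup fixing all diagonal matrices is the split group $\Spin_8$ belonging to the subdiagram $D_4$ of $E_6$. The composite $\Spin_8\subset F_4\subset E_6$ thus has multiplier $1$, and hence so does $F_4\subset E_6$.

The group $E_7$ acts on $V=F\oplus J\oplus J\oplus F$, preserving the quartic form
\[
Q(r,x,y,s)=\bigl(rs-\Tr(x,y)\bigr)^2+4rN(x)+4sN(y)-4\Tr(x^\#,y^\#).
\]
Over $\Fb$ it is transitive on $\{Q=1\}$, and the stabilizer of $(1,0,0,1)$ is $E_6$; see \cite{Brown}, \cite{Ferrar}, \cite{Haris}. This $E_6$ belongs to a subdiagram of $E_7$, so the inclusion has multiplier $1$. Its subgroup $F_4$ fixes both copies of $F$ and acts naturally on both copies of $J$.
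\end{para}

\begin{prop}\label{reduce}
\begin{enumerate}
\item Each class in $H^1(F,E_6)$ comes from a split subgroup of type $F_4$ with multiplier $1$.
\item Each class in $H^1(F,E_7)$ comes from a simply connected quasi-split subgroup of type $E_6$ with multiplier $1$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{orbit}. For (1), take $f=N$ and $v_c=\diag(c,1,1)$. The stabilizer of $v_c$ is conjugate to $F_4$ over $\Fb$, so it has type $F_4$ and multiplier $1$. It contains the split group $\Spin_8$, so it is split by (C).

For (2), take $f=Q$ and $v_c=(c/4,1_J,0,0)$. The stabilizer of $v_c$ is conjugate to $E_6$ over $\Fb$, so it is simply connected of type $E_6$ and has multiplier $1$. It contains the split group $F_4$, so it is quasi-split by (C).
\end{proof}

\section{$3A_1$ and $3A_2$ in $\dE$}\label{subsec}

\begin{para}{Roots}\label{roots}
Fix a split maximal torus $T$ of $E_6$ and a system of simple roots. Let $U^+$ and $U^-$ be the unipotent radicals of the two corresponding opposite Borel subgroups. Label the extended Dynkin diagram as follows, with $\la_3$ the negative of the highest root.
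\[
\begin{array}{ccccccccc}
\la_1&-&\mu_1&-&\nu&-&\mu_2&-&\la_2\\
&&&&|\\
&&&&\mu_3\\
&&&&|\\
&&&&\la_3
\end{array}
\]
These seven roots satisfy
\begin{equation}\label{relation}
(\la_1+\la_2+\la_3)+2(\mu_1+\mu_2+\mu_3)+3\nu=0 .
\end{equation}
The coroots $\ach\colon\mathbb G_m\to T$ satisfy the same linear relations as the roots. We also need the roots
\[
\gamma_1=\nu+\mu_1+\mu_3,\qquad \gamma_2=\nu+\mu_2+\mu_3 .
\]
One reads off from the diagram that $\nu,\gamma_1,\gamma_2$ are pairwise orthogonal. All nine roots just named have \emph{odd height}: the height is $-11$ for $\la_3$, it is $3$ for the $\gamma_j$, and it is $1$ for the others.
\end{para}

\begin{para}{Definition of $G$}\label{Gdef}
Choose a Chevalley basis of the Lie algebra of $E_6$, with root vectors $X_\alpha$. There is an automorphism that sends every $X_\alpha$ to $-X_{-\alpha}$ \cite[25.2]{Hum}. Composing it with $X_\alpha\mapsto(-1)^{\hgt\alpha}X_\alpha$, we obtain an involution $\theta$ of the $F$-group $E_6$. It inverts $T$, it interchanges $U^+$ and $U^-$, and
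\begin{equation}\label{theta}
\theta(X_\alpha)=X_{-\alpha}\qquad\text{whenever $\hgt\alpha$ is odd.}
\end{equation}
Let $G$ be the $K/F$-form of $E_6$ defined by
\[
G(K)=E_6(K),\qquad \io{g}=\theta(\bar g).
\]
Since $-1$ is not in the Weyl group of $E_6$, the group $G$ has type $\dE$, with associated quadratic extension $K$. We will see in a moment that it is quasi-split.
\end{para}

\begin{para}{Three copies of $SL_2$}\label{A1}
Orthogonal roots in $E_6$ have commuting root $SL_2$'s. So $\nu,\gamma_1,\gamma_2$ define a homomorphism $SL_2^{\,3}\to E_6$ with finite kernel. On the factor belonging to the root $\alpha$, it sends the matrix units $e_{12},e_{21}$ to $X_\alpha,X_{-\alpha}$, and it sends $\diag(x,x^{-1})$ to $\ach(x)$. By \eqref{theta}, $\theta$ corresponds on each factor to conjugation by $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The form of $SL_2$ with action $\io{g}=P\bar gP^{-1}$ is $SL(W)$, where $W$ is the two-dimensional $F$-space $\{w\in K^2\mid P\bar w=w\}$. We therefore have an $F$-homomorphism with finite kernel
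\[
\varphi\colon SL(W)^3\longrightarrow G .
\]
In particular, $G$ has $F$-rank at least $3$. By (C), \emph{$G$ is the simply connected quasi-split group of type $\dE$ associated with $K$}.
\end{para}

\begin{para}{Three copies of $SU_3$}\label{A2}
The arms $\{\la_i,\mu_i\}$ of the diagram span three mutually orthogonal subsystems of type $A_2$. They define a homomorphism $SL_3^{\,3}\to E_6$ whose differential on the $i$th factor is given by
\[
e_{12}\mapsto X_{\la_i},\quad e_{21}\mapsto X_{-\la_i},\quad e_{23}\mapsto X_{\mu_i},\quad e_{32}\mapsto X_{-\mu_i}.
\]
The differential of $g\mapsto D(g^\top)^{-1}D$ interchanges $e_{12}$ with $e_{21}$ and $e_{23}$ with $e_{32}$. By \eqref{theta}, this automorphism corresponds to $\theta$ on each factor. So we have an $F$-homomorphism
\[
\psi\colon SU_3^{\,3}\longrightarrow G .
\]
On the $i$th factor it sends $\diag(a,a^{-1}b,b^{-1})$ to $\lch_i(a)\mch_i(b)$. In particular, each factor has multiplier $1$.
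\end{para}

\section{Diagonal cocycles}\label{diagsec}

We keep the notation of Section \ref{subsec}, and we view the group $T(F)$ of points of the \emph{split} torus as a subgroup of $E_6(K)=G(K)$. For $t\in T(F)$ we have $\io{t}=t^{-1}$. So $t$ is a cocycle; let $[t]\in H^1(F,G)$ be its class. For $s\in T(F)$ we have $s^{-1}(ts^2)\,\io{s}=t$, so \emph{$[t]$ depends only on $t$ modulo squares}. Writing $\equiv$ for congruence modulo squares in $T(F)$, we obtain from \eqref{relation} that
\begin{equation}\label{mod2}
\nch(x)\equiv\lch_1(x)\lch_2(x)\lch_3(x)\qquad(x\in\Fx).
\end{equation}

The next lemma is the analogue for $G$ of diagonalizing a hermitian matrix.

\begin{lem}\label{diagonal}
Every class in $H^1(F,G)$ that becomes trivial over $K$ equals $[t]$ for some $t\in T(F)$.
\end{lem}

\begin{proof}
Represent the class by a cocycle $z\in G(K)$. The pairs $(g,\io{g})$ with $g\in G(K)$ are the $F$-points of the Weil restriction of $G_K$, so they are Zariski dense in $G_K\times G_K$ \cite[18.3]{Borel}. Hence $g^{-1}z\,\io{g}$ lies in the open cell $U^-TU^+$ for some $g\in G(K)$. We may thus assume that $z=utv$, with $u\in U^-(K)$, $t\in T(K)$ and $v\in U^+(K)$. Then
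\[
utv=z=(\io{z})^{-1}=(\io{v})^{-1}\cdot\bar t\cdot(\io{u})^{-1},
\]
and the three factors on the right again lie in $U^-$, $T$ and $U^+$. Such a factorization is unique, so $t=\bar t$ and $v=(\io{u})^{-1}$. Therefore $u^{-1}z\,\io{u}=t\in T(F)$.
\end{proof}

\begin{prop}\label{core}
If $t\in T(F)$ and $R_G([t])=0$, then $[t]$ is trivial.
\end{prop}

\begin{proof}
The simple coroots are a basis of the cocharacter lattice of $T$. Using \eqref{mod2} to eliminate $\nch$, we find $a_i,b_i\in\Fx$ with $t\equiv\prod_{i=1}^3\lch_i(a_i)\mch_i(b_i)$. By \ref{A2}, this says that
\[
[t]=\psi_*\bigl([a_1,b_1],[a_2,b_2],[a_3,b_3]\bigr).
\]
By (A) and Lemma \ref{SU3},
\[
0=R_G([t])=(d,a_1,b_1)+(d,a_2,b_2)+(d,a_3,b_3).
\]
Lemma \ref{slot} now gives $[t]=\psi_*([a,c_1],[a,c_2],[a,c_1c_2])$ for some $a,c_1,c_2\in\Fx$. This is the class of
\begin{align*}
\lch_1(a)\lch_2(a)\lch_3(a)\cdot\mch_1(c_1)\mch_2(c_2)\mch_3(c_1c_2)
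&\equiv\nch(a)\,\mch_1(c_1)\mch_2(c_2)\mch_3(c_1c_2)\\
&\equiv\nch(ac_1c_2)\,\gch_1(c_1)\,\gch_2(c_2),
\end{align*}
where we used first \eqref{mod2} and then the definition of the $\gamma_j$. For $x\in\Fx$, the matrix $\diag(x,x^{-1})$ is a cocycle for the action $\io{g}=P\bar gP^{-1}$ of \ref{A1}. So the last product is the image under $\varphi$ of a cocycle in $SL(W)^3$. Since $H^1(F,SL(W))$ is trivial, so is $[t]$.
\end{proof}

\section{Proof of the Main Theorem}\label{finalsec}

Let $G$ be as in the Main Theorem, and let $\xi\in H^1(F,G)$ have $R_G(\xi)=0$.

\begin{para}{Type $\oE$}\label{inner}
By Proposition \ref{reduce}(1), $\xi$ is the image of a class for a split group of type $F_4$. The multiplier is $1$, so that class has Rost invariant zero. It is trivial by (B).
\end{para}

\begin{para}{Type $\dE$}\label{outer}
Let $K$ be the quadratic extension that splits $G$. By \ref{A1}, we may take $G$ to be the group defined in \ref{Gdef}. By \ref{inner}, $\xi$ becomes trivial over $K$. So $\xi$ is trivial by Lemma \ref{diagonal} and Proposition \ref{core}.
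\end{para}

\begin{para}{Type $E_7$}
By Proposition \ref{reduce}(2), $\xi$ is the image of a class with Rost invariant zero for a simply connected quasi-split group of type $E_6$. That class is trivial by \ref{inner} or \ref{outer}. This completes the proof in characteristic zero.
\end{para}

\begin{para}{Positive characteristic}\label{charp}
Let $F$ have characteristic $p>0$. Choose a complete discrete valuation ring $O$ with residue field $F$ and fraction field $L$ of characteristic zero. The group $G$ lifts to a simply connected quasi-split group scheme $\mathcal G$ over $O$, with a Borel subgroup $\mathcal B$; in the outer case, use the unramified lift of the quadratic extension. The class $\xi$ lifts to a $\mathcal G$-torsor $\mathcal X$ \cite[XXIV, 8.1]{SGA3}.

We use the following part of Gille's specialization theorem \cite[Th\'eor\`eme 2]{Gille}: \emph{for a torsor under a simple simply connected group scheme over $O$, if the special fiber has Rost invariant zero, then so does the generic fiber.} By the characteristic zero case, $\mathcal X$ therefore has an $L$-point. The scheme $\mathcal X/\mathcal B$ is proper over $O$, so it has an $O$-point and hence an $F$-point. This means that $\xi$ comes from $H^1(F,\mathcal B_F)$. Since $G$ is simply connected, $\mathcal B_F$ is an extension of a quasi-trivial torus by a split unipotent group. Thus $H^1(F,\mathcal B_F)$ is trivial, and so is $\xi$.\hfill$\qed$
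\end{para}

\end{document}
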